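\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supt}{supt}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Pseudo-$F_4$ is $F_4$ after a change of generators]{Pseudo-$\boldsymbol{F_4}$ is $\boldsymbol{F_4}$ after a change of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belk and Stott that pseudo-$F_4$ is isomorphic to Thompson's group~$F_4$. We write down four words in the defining bumps, check that they generate, and read off the standard relations of $F_4$ from their supports. No diagram groups are needed. A short induction based on the same criterion recovers Golan's theorem that every irreducible fast set of $n$ bumps generates a copy of~$F_n$.
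\end{abstract}

\maketitle

\section{Introduction}

Let the group $\Homeo_+(I)$ of increasing homeomorphisms of $I=[0,1]$ act on the right. A \textbf{bump} will mean an element $f$ that moves each point of some open interval $(\ell,r)$ to the right and fixes all other points; these are often called positive bumps. A choice of \textbf{marker} $m\in(\ell,r)$ gives $f$ two \textbf{feet}, $L_f=(\ell,m)$ and $R_f=(mf,r)$. A finite set of bumps is \textbf{fast} if, for some choice of markers, no two of the feet meet. Two bumps of a fast set \textbf{cross} if their feet alternate, and the set is \textbf{irreducible} if the graph defined by the crossing relation is connected.

Fast sets were introduced by Bleak, Brin, Kassabov, Moore, and Zaremsky~\cite{fast}, who showed that the order of the feet determines the generated group up to isomorphism. Write $\mathfrak{C}_n$ for the class of groups generated by irreducible fast sets of $n$ bumps. Bleak, Brin, and Moore found that each group in $\mathfrak{C}_4$ is a copy either of the $4$-ary Thompson group $F_4$ or of \textbf{pseudo-$\boldsymbol{F_4}$}, the group generated by a fast set $\{a,b,c,d\}$ with
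\begin{equation}\label{eq:order}
L_a<L_b<L_c<L_d<R_a<R_c<R_b<R_d
\end{equation}
(see Figure~\ref{fig:bumps} and \cite[Section~4]{BS}). Brin asked whether these two groups are isomorphic \cite[Question~108]{ober}, and Belk and Stott~\cite{BS} proved that they are. Our purpose is to prove their theorem directly, in the following explicit form. Here $x_0,x_1,x_2,x_3$ are the standard generators of~$F_4$.

\begin{figure}[b]
\centering
\setlength{\unitlength}{1.2mm}
\begin{picture}(80,21)(0,-8)
\put(0,0){\line(1,0){80}}
\multiput(0,-1)(10,0){9}{\line(0,1){2}}
\multiput(5,0)(10,0){8}{\circle*{1.2}}
\qbezier(5,0)(25,16)(45,0)
\qbezier(15,0)(40,22)(65,0)
\qbezier(25,0)(40,12)(55,0)
\qbezier(35,0)(55,16)(75,0)
\put(13,7.5){\makebox(0,0){$a$}}
\put(40,13){\makebox(0,0){$b$}}
\put(40,7.7){\makebox(0,0){$c$}}
\put(67,7.5){\makebox(0,0){$d$}}
\put(0,-3){\makebox(0,0){\small $0$}}
\put(10,-3){\makebox(0,0){\small $1$}}
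\put(20,-3){\makebox(0,0){\small $2$}}
\put(30,-3){\makebox(0,0){\small $3$}}
\put(40,-3){\makebox(0,0){\small $4$}}
\put(50,-3){\makebox(0,0){\small $5$}}
\put(60,-3){\makebox(0,0){\small $6$}}
\put(70,-3){\makebox(0,0){\small $7$}}
\put(80,-3){\makebox(0,0){\small $8$}}
\put(5,-6){\makebox(0,0){$L_a$}}
\put(15,-6){\makebox(0,0){$L_b$}}
\put(25,-6){\makebox(0,0){$L_c$}}
\put(35,-6){\makebox(0,0){$L_d$}}
\put(45,-6){\makebox(0,0){$R_a$}}
\put(55,-6){\makebox(0,0){$R_c$}}
\put(65,-6){\makebox(0,0){$R_b$}}
\put(75,-6){\makebox(0,0){$R_d$}}
\end{picture}
\caption{The feet of the generators of pseudo-$F_4$, in the coordinates of Section~\ref{sec:PF4}.}
\label{fig:bumps}
\end{figure}

\begin{theorem}\label{thm:main}
Let\/ $\{a,b,c,d\}$ be any fast set of bumps whose feet satisfy~\eqref{eq:order}, and let $s=dba$. Then
\[
x_0\mapsto cs,\qquad x_1\mapsto ca^{-1}s,\qquad x_2\mapsto ds^{-1}cs,\qquad x_3\mapsto a^{-1}s
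\]
defines an isomorphism from $F_4$ onto\/ $\langle a,b,c,d\rangle$.
\end{theorem}

The proof in \cite{BS} first shows, using the ping-pong theory of~\cite{fast}, that every fast set of bumps generates a diagram group. It then transforms one semigroup presentation into another by moves of Guba and Sapir. We neither use nor reprove these results. The only fact that we take from the literature is the standard presentation of~$F_n$.

Our tool is a criterion for homeomorphisms to generate $F_n$ (Lemma~\ref{lem:ramps}), and this criterion is not new in substance. It is a variant of the argument of Kim, Koberda, and Lodha for chains of bumps \cite[Lemma~3.1]{KKL}, and for $n=2$ it is close to the ping-pong lemma for $F$ of Belk and Forrest \cite[Appendix~B]{BF}. What we add is a choice of generators to which it applies.

Golan has recently extended the theorem of Belk and Stott to every~$n$.

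\begin{theorem}[Golan \cite{Golan}]\label{thm:general}
For $n\geq 2$, every group in $\mathfrak{C}_n$ is isomorphic to~$F_n$.
\end{theorem}

Her proof has two parts. The first uses conjugations, called swap moves, to arrange that bumps can be peeled off one at a time without losing irreducibility. The second combines the diagram group representation of \cite{BS} with a reduction of directed $2$-complexes. We give a short proof of this theorem as well. It keeps her idea of peeling, and replaces the second part by a change of generators.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:ramps} proves the criterion. Theorem~\ref{thm:main} is proved in Section~\ref{sec:PF4}. Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Supports}

The \textbf{support} $\supt(f)$ of $f\in\Homeo_+(I)$ is the open set of points that $f$ moves, and the support of a set of homeomorphisms is the union of their supports. We say $f$ is \textbf{supported in} $J$ if $\supt(f)\subseteq J$. We write $f^h=h^{-1}fh$, so that $\supt(f^h)=\supt(f)h$. Homeomorphisms with disjoint supports commute.

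\subsection{The groups $F_n$}

For $n\geq 2$, the $n$-ary Thompson group has the presentation
\begin{equation}\label{eq:presentation}
F_n=\bigl\langle x_0,x_1,x_2,\ldots \bigm| x_j^{x_i}=x_{j+n-1}\text{ for }0\leq i<j\bigr\rangle;
\end{equation}
see \cite[Section~4]{Brown} or \cite[Section~2.1]{KKL}. It is generated by $x_0,\ldots,x_{n-1}$.

\section{Ramps with disjoint windows give copies of $F_n$}\label{sec:ramps}

Let $t,u\in\Homeo_+(I)$ and $p<p'$. We call $u$ a \textbf{$\boldsymbol{t}$-ramp} with \textbf{window} $(p,p')$ if $u$ is the identity on $[0,p]$ and agrees with $t$ on $[p',1]$. Equivalently, $u$ is supported in $[p,1]$ and $ut^{-1}$ is supported in~$[0,p']$. If $u$ is a $t$-ramp with window $W$, then $u^h$ is a $t^h$-ramp with window~$Wh$. A \textbf{fundamental interval} of $t$ is an interval $(z,zt)$ with $z<zt$.

\begin{lemma}\label{lem:ramps}
Let $n\geq 2$, and let $u_1,\ldots,u_{n-1}$ be $t$-ramps with pairwise disjoint windows $W_1<\cdots<W_{n-1}$ that lie in one fundamental interval of~$t$. Put $u_0=t$. Then $x_i\mapsto u_i$ defines an isomorphism from $F_n$ onto\/ $\langle u_0,\ldots,u_{n-1}\rangle$.
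\end{lemma}

\begin{proof}
For $j\geq 1$ define $u_{j+n-1}=u_j^t$ and $W_{j+n-1}=W_jt$. Then $u_j$ is a $t$-ramp with window $W_j$ for every $j\geq 1$. Moreover $W_1<W_2<\cdots$, and $t$ moves the endpoints of every window. If $0\leq i<j$, then $u_it^{-1}$ and $u_j$ have disjoint supports, so $u_j^{u_i}=u_j^t=u_{j+n-1}$. By~\eqref{eq:presentation}, the assignment $x_i\mapsto u_i$ defines a surjective homomorphism.

Injectivity follows by the usual rewriting argument (compare \cite{CFP} for $n=2$). Suppose $w$ is a shortest word in $x_0^{\pm1},x_1^{\pm1},\ldots$ that represents a nontrivial element of the kernel, and let $k$ be the least index in~$w$. The relations
\[
x_j^{\pm1}x_k=x_kx_{j+n-1}^{\pm1},\qquad x_k^{-1}x_j^{\pm1}=x_{j+n-1}^{\pm1}x_k^{-1}\qquad(j>k)
\]
move $x_k$ to the left and $x_k^{-1}$ to the right without changing the length. So we may assume that $w=x_k^{\alpha}vx_k^{-\beta}$, where $\alpha+\beta>0$ and all indices in $v$ exceed~$k$. The conjugate $x_k^{\alpha-\beta}v$ is also a nontrivial element of the kernel, so $\alpha\neq\beta$ by minimality. Let $p$ be the left endpoint of~$W_{k+1}$. The image of $v$ fixes $p$, and hence so does $u_k^{\alpha-\beta}$. This is impossible, since $u_k$ is increasing and $pu_k=pt\neq p$.
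\end{proof}

\section{Four words identify pseudo-$F_4$ with $F_4$}\label{sec:PF4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reparametrize $I$ as $[0,8]$ so that the $k$th foot in \eqref{eq:order} lies in $(k-1,k)$. Then $a,b,c,d$ are supported in $[0,5]$, $[1,7]$, $[2,6]$, $[3,8]$ respectively. Each bump sends the right end of its left foot to the left end of its right foot, so the images of the points $1,2,3,4$ satisfy
\[
1a\geq 4,\qquad 2b\geq 6,\qquad 3c\geq 5,\qquad 4d\geq 7.
\]
Call the four words of the theorem $t,u_1,u_2,u_3$, so that $t=cs=cdba$. Since $c$ and $d$ fix $2$ and $a$ fixes $6$, we have $2t=2s=2ba\geq 6$. In particular, $c^s$ is supported in $[6,8]$. Now
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l||l|l}
u_i & \text{is supported in} & u_it^{-1} & \text{is supported in}\\ \hline
u_3=(db)^a & [1a,8]\subseteq[4,8] & a^{-1}c^{-1} & [0,6]\\
u_2=d\,c^s & [3,8] & d(ba)^{-1}d^{-1} & [0,7d^{-1}]\subseteq[0,4]\\
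u_1=c\,u_3 & [2,8] & ca^{-1}c^{-1} & [0,5c^{-1}]\subseteq[0,3]
\end{array}
\]
Thus $u_1,u_2,u_3$ are $t$-ramps with windows $(2,3)$, $(3,4)$, $(4,6)$, all of which lie in the fundamental interval $(2,2t)$. By Lemma~\ref{lem:ramps}, the stated map is an isomorphism from $F_4$ onto $\langle t,u_1,u_2,u_3\rangle$. This group contains, in turn,
\[
c=u_1u_3^{-1},\quad s=c^{-1}t,\quad a=su_3^{-1},\quad d=u_2(c^s)^{-1},\quad b=d^{-1}sa^{-1},
\]
so it is all of $\langle a,b,c,d\rangle$.
\end{proof}

\section{Every group in $\mathfrak{C}_n$ is isomorphic to $F_n$}\label{sec:general}

For general $n$ we construct the ramps by adding one bump at a time. To do so we must keep room for the feet of the bumps that are still to come. Given a fast set $B$ with a fixed choice of disjoint feet, call a finite list of open intervals \textbf{spare} for $B$ if they lie in $\supt(B)$ and are disjoint from each other and from the feet. Note that the support of an irreducible set is an interval, and that a single bump forms an irreducible set.

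\subsection{Removing a bump}

The following lemma is one step of Golan's peeling~\cite{Golan}, with left and right exchanged and with spare intervals carried along. The conjugation in its proof is a swap move in her sense.

\begin{lemma}\label{lem:peel}
Let $B$ be an irreducible fast set of $n\geq 2$ bumps, and let $J_1,\ldots,J_k$ be spare for~$B$. Let $a\in B$ be the bump with the leftmost foot, and write\/ $\supt(a)=(\ell,r)$. Then there are a point $q\in(\ell,r)$, an irreducible fast set $B'$ of $n-1$ bumps supported in\/ $[q,1]$, and intervals $J_i'\in\{J_i,J_ia\}$ such that\/ $\langle a,B'\rangle=\langle B\rangle$ and the list\/ $(qa,r),J_1',\ldots,J_k'$ is spare for~$B'$.
\end{lemma}

\begin{proof}
Let $m$ be the marker of~$a$. Each component of the crossing graph of $B\setminus\{a\}$ contains a bump that crosses~$a$. Let $C$ be the component whose support has the greatest left endpoint, and write $\supt(C)=(q,q')$. Then $m\leq q<ma<r<q'$.

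No foot of another component meets $(q,q')$. Indeed, such a foot would lie between the feet of some $g\in C$. The other component is connected and none of its bumps crosses $g$, so all of its feet would lie between those of~$g$. This contradicts the choice of~$C$. Thus each foot of another component lies in $(m,q)$ or in $(q',1)$. Each foot of $C$ lies in $(q,ma)$ or $(r,q')$, and each $J_i$ lies in $(m,q)$, $(q,ma)$, or~$(r,1)$.

Form $B'$ from $B\setminus\{a\}$ by replacing each $f\notin C$ with $f^a$, whose feet we take to be $L_fa$ and~$R_fa$. Put $J_i'=J_ia$ if $J_i\subseteq(m,q)$, and $J_i'=J_i$ otherwise. The effect is to move the feet and spare intervals in $(m,q)$ into $(ma,qa)\subseteq R_a$, and to leave the others in place. Hence the feet of $B'$, the intervals $J_i'$, and $(qa,r)$ are pairwise disjoint and lie to the right of~$q$. In particular $B'$ is fast and supported in $[q,1]$. Clearly $\langle a,B'\rangle=\langle B\rangle$.

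Each conjugated component is still connected. If $g\in C$ and $f\notin C$ both cross $a$, then $L_g<L_fa<R_g<R_f=R_fa$, so $f^a$ crosses~$g$. Therefore $B'$ is irreducible. Finally, $\supt(B')$ contains $(q,r)$, so it contains every point of $\supt(B)=(\ell,r)\cup\supt(B')$ to the right of~$q$. The list is therefore spare for~$B'$.
\end{proof}

\subsection{Adding a bump}

\begin{prop}\label{prop:induction}
Let $B$ be an irreducible fast set of $n\geq 1$ bumps, and let $J_1,\ldots,J_k$ be spare for~$B$. Then there are generators $t,u_1,\ldots,u_{n-1}$ of\/ $\langle B\rangle$ and elements $g_1,\ldots,g_k\in\langle B\rangle$ such that each $u_j$ is a $t$-ramp with some window $W_j$, and
\[
W_1,\ldots,W_{n-1},\;J_1g_1,\ldots,J_kg_k
\]
are pairwise disjoint and lie in one fundamental interval of~$t$.
\end{prop}

\begin{proof}
If $B=\{t\}$ and $t$ has marker $m$, then the $J_i$ already lie in $(m,mt)$.

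Suppose $n\geq 2$. Apply Lemma~\ref{lem:peel}, and put $H=\langle B'\rangle$ and $R=(qa,r)$. By induction, $H$ is generated by an element $s$ and $n-2$ $s$-ramps whose windows, together with $H$-translates of $R,J_1',\ldots,J_k'$, are pairwise disjoint and lie in a fundamental interval $(z,zs)$. After conjugating all of this by an element of $H$, we may assume that the translate of $R$ is $R$ itself. Each of the other intervals then lies in $(z,qa)$ or in $(r,zs)$. Apply $s^{-1}$ to those in $(r,zs)$, and conjugate the corresponding ramps by~$s^{-1}$. This moves them into $(rs^{-1},z)$ and does not change the group generated. Discarding $R$, we are left with $n-2$ windows and with translates of $J_1,\ldots,J_k$, which are pairwise disjoint and lie in $(rs^{-1},qa)$.

Put $t=sa$. Since $a$ is the identity on $[r,1]$, the maps $t$ and $s$ agree on $[rs^{-1},1]$. So our $s$-ramps are $t$-ramps with the same windows. Since $s\in H$ is the identity on $[0,q]$, the element $s$ is itself a $t$-ramp, with window $(q,rs^{-1})$. We now have $n-1$ windows and $k$ translates, pairwise disjoint and lying in $(q,qa)=(q,qt)$. Together with $t$, the $n-1$ ramps generate $\langle H,a\rangle=\langle B\rangle$.
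\end{proof}

Theorem~\ref{thm:general} follows by taking $k=0$ in Proposition~\ref{prop:induction}, numbering the windows from left to right, and applying Lemma~\ref{lem:ramps}.

\end{document}
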